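\documentclass[preprint,12pt,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A Rigorous Upper Bound on the Transition Temperature of the Asymmetric Spin Glass Model in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the square-lattice Ising model whose bonds are $+J$ or $-aJ$ with equal probability. For $3/4\le a\le1$ we prove that correlations decay exponentially, the spin glass susceptibility is bounded and the Binder parameter vanishes as $L^{-2}$ above an explicit temperature. For $a=0.8$ this gives $T_c\le1.29J$, whereas comparison with the ferromagnet stops at about $2.03J$. The proof needs no gauge symmetry. For the $\pm J$ model it covers $\sinh(2J/T)\le2$, which lies beyond the self-avoiding walk criterion $\mu\tanh^2(J/T)<1$. The bound does not decide whether $T_c$ is zero.
\end{abstract}
\maketitle

Whether an Ising spin glass (SG) can order in two dimensions has been debated mostly on numerical grounds. Shirakura and Matsubara~\cite{SM} simulated the model with $+J$ and $-aJ$ bonds at $a=0.8$ on lattices with $L\le18$. From the Binder parameter $g_L$ and the susceptibility $\chi_{SG}$ they inferred a transition at $T_c\simeq0.19J$ into a phase with algebraic correlations. Later computations for $\pm J$ and Gaussian bonds on much larger lattices favor $T_c=0$~\cite{NUM}, and so does a nonrigorous duality argument~\cite{ON}. Neither answer has been proved.

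The rigorous information is much weaker. Correlations are dominated by those of the ferromagnet with bonds $|J_{ij}|$~\cite{Newman}. That ferromagnet has its transition at the self-dual point $\sinh(2J/T)\sinh(2aJ/T)=1$~\cite{Fisch}, which is $T\simeq2.03J$ for $a=0.8$ and $T\simeq2.27J$ for $a=1$. Frustration is known to enlarge the high temperature region strictly~\cite{DG}, but we know of no better explicit temperature in the literature. On a tree with symmetric bonds the threshold is set by $\tanh^2(J/T)$ instead of $\tanh(J/T)$~\cite{Bethe}. The natural lattice analogue is $\mu\tanh^2(J/T)<1$, where $\mu$ is the connective constant of self-avoiding walks. Two things stand in the way of using it here. The asymmetric model has no gauge symmetry, since the strength of a bond reveals its sign. Also, a criterion that only counts walks takes no advantage of the short loops of the lattice.

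In this Letter we deal with both points. We expand the mean square effective coupling of two spins over self-avoiding walks, and show that the asymmetry costs only a term of second order in $1-a$. We then show that a walk is screened each time it passes next to its own past, which lowers the growth rate of the expansion below $\mu$. The estimates are uniform in the size of the lattice and in the external field. They fall short of the temperature range simulated in Ref.~\cite{SM}, and we return to this at the end.

The walk expansion descends from those of Fisher~\cite{Fisher} and Weitz~\cite{Weitz}; see also Ref.~\cite{SAWtree}. Damping of that expansion by random fields was used in Ref.~\cite{RFIM}. Our use of local spin flips, which force a correlation to depend on the bonds along a path, is related to an argument of Chatterjee~\cite{Chatterjee}.

Consider a finite set of $N$ sites of the square lattice, with all nearest neighbor bonds between them. Either direction may be periodic, with period at least three. The Boltzmann weight is
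\begin{equation}
\exp\Big(\sum_{b=\langle ij\rangle}u_b\sigma_i\sigma_j+\sum_i h_i\sigma_i\Big),
\qquad u_b=\frac{J_b}{T}=\epsilon+ks_b ,
\end{equation}
where the $s_b=\pm1$ are independent fair signs, the fields $h_i$ are arbitrary but nonrandom, and
\begin{equation}
k=\frac{(1+a)J}{2T},\qquad \epsilon=\frac{(1-a)J}{2T}.
\end{equation}
We take $0\le a\le1$ and put $t=\tanh k$ and $\delta=\tanh\epsilon$. Thermal and sample averages are written $\langle\cdots\rangle$ and $[\cdots]$. Let $Z(\sigma_x,\sigma_y)$ be the partition function with the spins at $x\neq y$ held fixed. Their effective coupling is
\begin{equation}
K_{xy}=\frac14\sum_{\sigma_x,\sigma_y}\sigma_x\sigma_y\ln Z(\sigma_x,\sigma_y).
\label{K}
\end{equation}
It does not depend on $h_x$ or $h_y$, and in zero field $\langle\sigma_x\sigma_y\rangle=\tanh K_{xy}$. With $Q$ the overlap per site of two replicas, we use
\begin{equation}
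\chi_{SG}=N[\langle Q^2\rangle],\qquad
g_L=\frac12\Big(3-\frac{[\langle Q^4\rangle]}{[\langle Q^2\rangle]^2}\Big).
\end{equation}
Distances $d(x,y)$ are counted in bonds. The letters $C,c$ denote positive constants that depend on neither the set of sites nor the fields.

\medskip
\noindent{\bf Theorem.} {\it Let $3/4\le a\le1$, and suppose that}
\begin{equation}
t^2+3\delta^2\le A\equiv\frac{3-\sqrt5}{2}=0.38196\ldots
\label{cond}
\end{equation}
{\it Then for all sites $x\ne y$ and all fields}
\begin{equation}
[K_{xy}^2]\le C\,(0.999)^{d(x,y)} .
\label{decay}
\end{equation}
{\it In zero field $\chi_{SG}\le C$ and $|g_L|\le C/N$, and the magnetization per site obeys $[\langle m^2\rangle]\le C/N$.}
\medskip

The left side of Eq.~(\ref{cond}) decreases with $T$. For $a=0.8$ and $T=1.29J$ it is smaller than $0.3815$. Hence there is neither an ordered nor a power law phase at any $T\ge1.29J$. For $a=1$, Eq.~(\ref{cond}) is the same as $\sinh(2J/T)\le2$, so it holds for all $T\ge1.386J$.

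We first find how $K_{xy}$ responds to one bond $b=\langle xz\rangle$ with $z\ne y$. Remove this bond and fix $\sigma_x=\tau$. The joint distribution of $\sigma_z$ and $\sigma_y$ is then proportional to
\[
\exp(H_\tau\sigma_z+\kappa_\tau\sigma_z\sigma_y+H'_\tau\sigma_y).
\]
Here $\kappa_\tau$ is the effective coupling of $z$ and $y$ when $\sigma_x=\tau$. A field applied at $z$ is simply added to $H_\tau$ and leaves $\kappa_\tau$ unchanged. Restoring the bond with strength $u$ multiplies $Z(\tau,\sigma_y)$ by
\[
\frac{\cosh(H_\tau+\kappa_\tau\sigma_y+u\tau)}{\cosh(H_\tau+\kappa_\tau\sigma_y)} .
\]
For $v\ge0$ define
\begin{equation}
f_v(h)=\frac{\cosh2v+1}{\cosh2v+\cosh2h}.
\end{equation}
This function lies in $(0,1]$ and is nondecreasing in $v$. The derivative of $\frac12\ln\{\cosh(h+v)/\cosh(h-v)\}$ with respect to $h$ is $f_v(h)\tanh v$. Inserting the above factor in Eq.~(\ref{K}) therefore gives the exact formula
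\begin{equation}
\frac{K_{xy}(u+v)-K_{xy}(u-v)}{2}
=\tanh v\;\frac14\sum_{\tau=\pm1}\int_{-1}^{1}
\kappa_\tau\,f_v(H_\tau+u\tau+r\kappa_\tau)\,dr ,
\label{onebond}
\end{equation}
where the argument of $K_{xy}$ is the strength of $b$. The sum and the integral, with the factor $1/4$, form an average over $\tau$ and $r$.

Screening comes from the following estimate, valid for $t^2\le A$, $0\le v\le k$ and every real $h$:
\begin{equation}
\frac{f_v(h+k)^2+f_v(h-k)^2}{2}\le w\equiv\frac{1.06}{(1+t^2)^2}.
\label{screen}
\end{equation}
By monotonicity in $v$ it suffices to treat $v=k$. Put $\theta=\tanh2k=2t/(1+t^2)$ and $p=\tanh^2h$. The addition formula for $\tanh$ gives
\[
f_k(h\pm k)=\frac{1-p}{(1+t^2)(1\pm\theta\tanh h)} .
\]
The left side of Eq.~(\ref{screen}) is thus $(1+t^2)^{-2}R$, where
\[
R=\frac{(1-p)^2(1+\theta^2p)}{(1-\theta^2p)^2}.
\]
The quantity $R$ increases with $\theta^2$, and $t^2\le A$ means $\theta^2\le0.8$. So $R\le1.06$ follows from the identity
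\begin{eqnarray}
&&1.06(1-0.8p)^2-(1-p)^2(1+0.8p)\nonumber\\
&&\qquad=(p-0.26)^2(0.8624-0.8p)+0.00170176+0.006528p ,
\end{eqnarray}
whose right side is positive for $0\le p\le1$.

We next set up the expansion, keeping $x$, $y$ and the fields fixed. Let $\gamma=(x_0,\ldots,x_n)$ be a self-avoiding walk that starts at $x_0=x$ and does not visit $y$. Delete the sites $x_0,\ldots,x_{n-1}$. Replace each bond $b$ joining a deleted site to a remaining site by a field $\tau_bu_b$ on the remaining site, where the $\tau_b=\pm1$ are nonrandom. Define
\begin{equation}
{\cal N}(\gamma)=\max_{\{\tau_b\}}\,[K_{x_ny}^2],
\end{equation}
with $K_{x_ny}$ computed in this reduced system. The signs $\tau_b$ are chosen bond by bond, and need not come from a spin configuration on the deleted sites. For the walk of length zero, ${\cal N}=[K_{xy}^2]$. For a walk that ends at $y$ we set ${\cal N}=3$.

Fix a reduced system, and let $z_1,\ldots,z_\ell$ be the neighbors of $x_n$ that have not been deleted. Then $\ell\le3$ if $n\ge1$, and $\ell\le4$ if $n=0$. We call $z_i$ a {\it contact} if it is adjacent to one of $x_0,\ldots,x_{n-1}$. Hold all bonds fixed except the $\ell$ bonds $\langle x_nz_i\rangle$, and write $K_{x_ny}=\Phi(u_1,\ldots,u_\ell)$. Reversing $\sigma_{x_n}$ reverses these bonds and the field at $x_n$. As that field does not affect $K_{x_ny}$, we have
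\begin{equation}
\Phi(-u_1,\ldots,-u_\ell)=-\Phi(u_1,\ldots,u_\ell).
\label{odd}
\end{equation}
This identity holds for every sample, whatever the distribution of the bonds.

Let $E$ be the average over $s_1,\ldots,s_\ell$, and let $D_i$ take half the difference between $s_i=+1$ and $s_i=-1$. The Efron--Stein inequality~\cite{ES} states that
\begin{equation}
E\Phi^2\le(E\Phi)^2+\sum_{i=1}^{\ell}E(D_i\Phi)^2 .
\label{ES}
\end{equation}
For $a=1$ the mean $E\Phi$ vanishes by Eq.~(\ref{odd}). In general, Eq.~(\ref{odd}) and the symmetry of the signs give $E\Phi(ks-\epsilon)=-E\Phi(ks+\epsilon)$, where $ks\pm\epsilon$ has components $ks_i\pm\epsilon$. Changing one component at a time, we obtain
\begin{equation}
E\Phi=\frac12E\{\Phi(ks+\epsilon)-\Phi(ks-\epsilon)\}=\sum_{i=1}^{\ell}EM_i .
\end{equation}
Here $M_i$ is half the difference of $\Phi$ between $u_i=ks_i+\epsilon$ and $u_i=ks_i-\epsilon$, taken with $u_j=ks_j-\epsilon$ for $j<i$ and $u_j=ks_j+\epsilon$ for $j>i$. We apply the Schwarz inequality to this sum and average Eq.~(\ref{ES}) over the other bonds. The result is
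\begin{equation}
[K_{x_ny}^2]\le\sum_{i=1}^{\ell}\big\{[(D_i\Phi)^2]+\ell\,[M_i^2]\big\}.
\label{split}
\end{equation}

Suppose that $z_i\neq y$, and let $\gamma z_i$ be the walk extended by one step. Equation~(\ref{onebond}) gives $D_i\Phi$ on taking $(u,v)=(\epsilon,k)$, and it gives $M_i$ on taking $(u,v)=(ks_i,\epsilon)$. In either case $\kappa_\tau$ is the effective coupling of $z_i$ and $y$ after $x_n$ has been deleted, with a field $\tau u_j$ left on each other neighbor $z_j$. For $M_i$ and $j<i$ this field is $\tau(ks_j-\epsilon)$, which has the same distribution as $-\tau(\epsilon+ks_j)$. So $\kappa_\tau$ is always distributed as in one of the reduced systems of $\gamma z_i$, and
\[
[\kappa_\tau^2]\le{\cal N}(\gamma z_i).
\]
We square Eq.~(\ref{onebond}) and use Jensen's inequality for the average over $\tau$ and $r$. Since $f_v\le1$,
\begin{equation}
[(D_i\Phi)^2]\le t^2{\cal N}(\gamma z_i),\qquad
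[M_i^2]\le\delta^2{\cal N}(\gamma z_i).
\label{step}
\end{equation}

If $z_i$ is a contact, some bond $b$ joins it to a site deleted earlier. The sign $s_b$ enters only through the field $\tau_b(\epsilon+ks_b)$ at $z_i$. It shifts $H_\tau$ by $\pm k$ and has no effect on $\kappa_\tau$. After using Jensen's inequality we can therefore average over $s_b$ first, with $\tau$, $r$ and all the other bonds fixed. By Eq.~(\ref{screen}), both bounds in Eq.~(\ref{step}) gain a factor $w$.

Thus, for $n\ge1$, an ordinary step has weight at most $t^2+3\delta^2\le A$, and a step to a contact has weight at most $w(t^2+3\delta^2)$. We claim that the latter is at most $0.58A$. Since $a\ge3/4$, we have $k\ge7\epsilon$. If $\delta>0.1$, then $k>0.7$ and $t^2+3\delta^2>0.39$, contrary to Eq.~(\ref{cond}). Hence $3\delta^2\le0.03$. At fixed $\delta$ the ratio $(t^2+3\delta^2)/(1+t^2)^2$ increases with $t^2$ in the allowed range, and so
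\begin{equation}
w(t^2+3\delta^2)\le\frac{1.06A}{(1+A-0.03)^2}<0.58A .
\end{equation}

There remains the case $z_i=y$. Then $\Phi$ equals $u_i$ plus a term independent of $u_i$, so that $D_i\Phi=k$ and $M_i=\epsilon$. For $t^2\le A$ we have $k^2\le1.4t^2$ and $\epsilon^2\le1.4\delta^2$. Since $1.4<3\times0.58$, the same weights are valid with our convention ${\cal N}=3$. At the first step $\ell$ may be four, which costs at most a factor $4/3$. Iterating Eq.~(\ref{split}) until the walk reaches $y$ or is trapped, we arrive at
\begin{equation}
[K_{xy}^2]\le4\sum_{\gamma:\,x\to y}A^{|\gamma|}\,(0.58)^{\nu(\gamma)} .
\label{walks}
\end{equation}
The sum runs over self-avoiding walks, $|\gamma|$ is the number of steps, and $\nu(\gamma)$ is the number of steps that land on a contact.

We bound this sum by a finite memory method~\cite{Memory}, adapted to include the contacts. A walk on a periodic lattice lifts to a self-avoiding walk in the plane, and a contact of the lift is a contact of the original walk. It is therefore enough to count in the plane. Label each step after the first by {\tt S}, {\tt L} or {\tt R}, according as it goes straight, turns left or turns right. We identify a word with its mirror image.

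The words {\tt LLL}, {\tt LLSLL}, {\tt LSLLS} and {\tt SLLSL} close a loop and cannot occur. The last site of a walk is a contact if its word ends in {\tt LL}, {\tt SLLS} or {\tt LLSL}. In the first case it is adjacent to the site visited three steps earlier, and in the other two cases to the site visited five steps earlier. Ignoring all other loops and contacts can only increase the sum.

Every walk of at least five steps belongs to exactly one of the eleven classes in Table~\ref{tab}. The table shows the class reached by each possible next step, and assigns a positive number $V$ to each class. Its last column, $V'$, is the sum of $V$ over the classes reached, with a factor $0.58$ for those that end on a contact.

\begin{table}
\caption{Classes of walks according to their last letters, up to mirror images. An asterisk marks a class whose last site is a contact, and a dash marks a forbidden step.}
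\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccrr}
class & ending & {\tt S} & {\tt L} & {\tt R} & $V$ & $V'$\\ \hline
$1$ & {\tt SS} & $1$ & $5$ & $5$ & 1184 & 3094.00\\
$2$ & {\tt SLS}, {\tt RLS} & $1$ & $7$ & $5$ & 1169 & 3054.00\\
$3^*$ & {\tt SLLS} & $1$ & -- & $5$ & 819 & 2139.00\\
$4$ & {\tt RLLS} & $1$ & $8^*$ & $5$ & 1003 & 2620.40\\
$5$ & {\tt SSL}, {\tt RSL} & $2$ & $9^*$ & $6$ & 955 & 2496.70\\
$6$ & {\tt RL} & $2$ & $10^*$ & $6$ & 1000 & 2613.86\\
$7$ & {\tt SLSL}, {\tt RLSL} & $2$ & $11^*$ & $6$ & 915 & 2391.14\\
$8^*$ & {\tt LLSL} & $2$ & -- & $6$ & 830 & 2169.00\\
$9^*$ & {\tt SSLL}, {\tt RSLL} & $3^*$ & -- & $6$ & 565 & 1475.02\\
$10^*$ & {\tt RLL} & $4$ & -- & $6$ & 767 & 2003.00\\
$11^*$ & {\tt LSLL} & -- & -- & $6$ & 383 & 1000.00\\
\end{tabular}
\end{ruledtabular}
\end{table}

In every row $V'\le2.615V$. The sum of $(0.58)^{\nu(\gamma)}V(\gamma)$ over walks of $n\ge5$ steps therefore grows by at most a factor $2.615$ at each step. It follows that
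\begin{equation}
\sum_{|\gamma|=n}(0.58)^{\nu(\gamma)}\le C\,(2.615)^n .
\end{equation}
Since $2.615A<0.999$ and a walk from $x$ to $y$ has at least $d(x,y)$ steps, Eq.~(\ref{walks}) proves Eq.~(\ref{decay}).

Finally we turn to the zero field quantities. The inequality $|\langle\sigma_x\sigma_y\rangle|\le|K_{xy}|$ shows that $[\langle\sigma_x\sigma_y\rangle^2]$ and $[|\langle\sigma_x\sigma_y\rangle|]$ both decay exponentially. This gives the bounds on $\chi_{SG}$ and $[\langle m^2\rangle]$.

The Binder parameter requires correlations of four spins. Because Eq.~(\ref{decay}) is uniform in the fields, it remains true when any other spins are fixed to prescribed values. Let $\sigma_X$ and $\sigma_Y$ be products of at most three spins each, on sets $X$ and $Y$ at distance $r\ge1$. Their connected correlation $\langle\sigma_X;\sigma_Y\rangle$ is bounded by the largest change in the conditional mean of $\sigma_X$ that can be caused by changing the spins in $Y$.

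Change those spins one at a time, and write the conditional distribution on $X$ as a product of single spin conditional probabilities. When $\sigma_y$ is reversed, the factor belonging to $x\in X$ changes by at most $|K_{xy}|$, evaluated with some of the other spins of $X\cup Y$ fixed. There are only a bounded number of choices of $x$, $y$ and the fixed values. Hence
\begin{equation}
[\langle\sigma_X;\sigma_Y\rangle^2]\le Ce^{-cr}.
\label{multi}
\end{equation}

Reversing $s_b$ changes $u_b$ by $\Delta=\pm2k$, and changes $\langle\sigma_X\rangle$ by
\[
\frac{\langle\sigma_X;\sigma_b\rangle\tanh\Delta}{1+\langle\sigma_b\rangle\tanh\Delta},
\]
where $\sigma_b$ is the product of the two spins on $b$. By Eq.~(\ref{multi}), the function $F_X=\langle\sigma_X\rangle^2$ satisfies $[(D_bF_X)^2]\le Ce^{-c\,d(b,X)}$. Expanding in products of the signs $s_b$ and using the Schwarz inequality, we find
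\begin{equation}
\big|[F_XF_Y]-[F_X][F_Y]\big|
\le\sum_b[(D_bF_X)^2]^{1/2}[(D_bF_Y)^2]^{1/2}\le Ce^{-cr},
\label{cov}
\end{equation}
with a smaller constant $c$.

For four sites, not necessarily distinct, put $G_{ij}=[\langle\sigma_i\sigma_j\rangle^2]$ and
\begin{equation}
U_{1234}=[\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle^2]
-G_{12}G_{34}-G_{13}G_{24}-G_{14}G_{23}.
\end{equation}
If their diameter is $\rho>0$, the four sites can be split into two groups at distance at least $\rho/3$. When one group is a single site, its magnetization is zero, and Eq.~(\ref{multi}) makes every term exponentially small in $\rho$. When the groups are, say, $\{1,2\}$ and $\{3,4\}$, the last two terms are exponentially small. The first two then cancel up to an exponentially small error, by Eqs.~(\ref{multi}) and (\ref{cov}). Thus $|U_{1234}|\le Ce^{-c\rho}$, and the sum of $|U_{1234}|$ over all four sites is at most $CN$. Since $\chi_{SG}\ge1$ and
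\begin{equation}
g_L=-\frac{1}{2N^2\chi_{SG}^2}\sum_{1,2,3,4}U_{1234},
\end{equation}
we obtain $|g_L|\le C/N$. This completes the proof of the theorem.

We have lowered the rigorous upper limit on the transition temperature of the model of Ref.~\cite{SM} from about $2.03J$ to $1.29J$. The restriction $a\ge3/4$ was used only to fix the weight of a contact. If screening is discarded, Eqs.~(\ref{split}) and (\ref{step}) prove exponential decay for every $0\le a\le1$ under the condition $\mu(t^2+3\delta^2)<1$. With screening, $\mu$ is replaced by $1/A=2.618\ldots$, which is below the rigorous lower bound $\mu>2.62$~\cite{CG}. The numerical gain from this last step is small, about half a percent in $T$ for the $\pm J$ model. It shows, however, that the threshold obtained by counting self-avoiding walks is not the true one on the square lattice.

Our result neither confirms nor excludes a transition at $T_c\simeq0.19J$. A longer memory in Table~\ref{tab} would improve the constant, but not by enough. Walks that move only up and to the right have no contacts, so screening by contacts alone cannot carry the expansion beyond $t^2=1/2$. Deciding whether $T_c=0$ will require control of frustration on loops of all sizes.

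\end{document}
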